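\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{times}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\em Proof. }}{\hfill $\Box$ \vspace{1em}}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\trel}{\tau_{{\rm rel}}}
\newcommand{\n}{\|}

\begin{document}
\title{Monotonicity of the relaxation time for mean-field Ising ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Peres conjectured that the relaxation time of Glauber dynamics for a zero-field Ising ferromagnet cannot decrease when a coupling is increased. This was proved for cycles by Nacu and for the Curie--Weiss model by Kargin.

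We prove the conjecture for all mean-field models with two blocks. For all block sizes and at all temperatures, the relaxation time is nondecreasing in each of the three couplings and in each block size. In particular, it is strictly increasing in the inverse temperature on every complete bipartite graph and every complete split graph. We also prove two comparisons in which the larger model needs no symmetry. A two-block model cannot be accelerated by raising any of the couplings at one vertex, and every ferromagnet whose couplings dominate those of a Curie--Weiss model is at least as slow as that model. The conjecture for arbitrary pairs of ferromagnets is not settled here.

The proofs write the local terms of the Rayleigh quotient of an increasing eigenfunction as the divergence of a flow. For two blocks, we compare this flow across reflected quadrants of the magnetization plane, and then build up the state space one pair of columns at a time.
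\end{abstract}

\section{Introduction}

Stronger ferromagnetic couplings make spins more strongly correlated in equilibrium. One expects them also to make equilibrium harder to reach. Peres conjectured that this holds in an exact form: on every finite graph, the spectral gap of heat-bath Glauber dynamics for the zero-field Ising model is nonincreasing in every coupling. The question for the temperature is Problem 2 of Berger, Kenyon, Mossel and Peres \cite{BKMP}, and the general form is among the open problems in \cite{LP}. The difficulty is that the eigenfunction at the gap is unknown and changes with the couplings, so the usual correlation inequalities do not apply to it.

We are aware of two families for which the conjecture has been proved in the literature. Nacu \cite{Nacu} treated cycles, where the eigenfunction is linear in the spins. Kargin \cite{Kargin} treated the complete graph with a common coupling. There the eigenfunction is an odd increasing function of the magnetization, so its sign is known at every configuration. Already on a complete bipartite graph, neither feature is available. The eigenfunction is in general a nonlinear function of two magnetizations, and it changes sign along an unknown curve.

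This paper removes that obstacle for all models with two magnetizations. It also extends Kargin's theorem to a comparison between the Curie--Weiss model and an arbitrary larger ferromagnet. We use the following conventions.

\begin{itemize}
\item A function of several variables is {\em increasing} if it is nondecreasing in each of them. The words {\em odd} and {\em even} refer to changing the signs of all variables at once.
\item We write $I_n=\{-n,-n+2,\ldots,n\}$ for the set of possible sums of $n$ spins.
\item For a signed measure $\nu$ on a finite set, $\nu[W]=\sum_z W(z)\nu(z)$.
\end{itemize}

{\bf Ferromagnets:} A ferromagnet on a finite set $V$ is a family $J$ of couplings $J_{ik}\geq 0$, indexed by the unordered pairs of distinct elements of $V$. Its Gibbs measure on $\{-1,1\}^V$ is proportional to
\[w_J(\sigma)=\exp\Big(\sum_{\{i,k\}}J_{ik}\sigma_i\sigma_k\Big).\]
Under Glauber dynamics, each spin is resampled at rate $1$ from its conditional distribution given the others. Let $\lambda(J)$ be the spectral gap and $\trel(J)=1/\lambda(J)$ the relaxation time. The discrete-time chain has relaxation time $|V|\trel(J)$. If $J'$ is a ferromagnet on $V'\supseteq V$, we extend $J$ by zero and write $J'\geq J$ when $J'_{ik}\geq J_{ik}$ for all pairs. The conjecture states that $J'\geq J$ implies $\trel(J')\geq\trel(J)$.

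\smallskip

{\bf Two-block models:} Let $V$ be the disjoint union of $V_1$ and $V_2$, of sizes $n_1,n_2\geq 1$. A two-block model has coupling $J_1$ between any two vertices of $V_1$, coupling $J_2$ between any two vertices of $V_2$, and coupling $J_{12}$ between vertices in different blocks.

\smallskip

The first result settles the conjecture within this family.

\begin{theorem} \label{thm:two_block}
The relaxation time of the two-block model is nondecreasing in each of $J_1,J_2,J_{12}\in[0,\infty)$ and in each of $n_1,n_2$. It is strictly increasing in $J_{12}$.
\end{theorem}

In the next two results, the larger model is allowed to leave the family.

\begin{theorem} \label{thm:one_vertex}
Let $J$ be a two-block model on $V$.
\begin{itemize}
\item[(a)] Let $v$ be a vertex of $V$ or a new vertex. If $J'\geq J$ is a ferromagnet on $V\cup\{v\}$ that agrees with $J$ on all pairs not containing $v$, then $\trel(J')\geq\trel(J)$.
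\item[(b)] If $J_{12}>0$, then $J$ has a neighborhood in the space of all ferromagnets on $V$ in which $\trel$ is smooth and $\partial\trel/\partial J_{ik}>0$ for every pair $\{i,k\}$.
\end{itemize}
\end{theorem}

\begin{theorem} \label{thm:curie_weiss}
Let $J$ be a Curie--Weiss model on $V$, that is, $J_{ik}=K\geq 0$ for all pairs. Then $\trel(J')\geq\trel(J)$ for every ferromagnet $J'\geq J$ on every finite set $V'\supseteq V$.
\end{theorem}

\begin{remark}
{\rm These inequalities are exact at every finite size. They cover the high-temperature regime, the critical window and the metastable regime alike. Kargin's theorem is the case of Theorem \ref{thm:curie_weiss} in which $V'=V$ and $J'$ is constant. We do not prove the conjecture when the smaller model is arbitrary; Section \ref{sec:discussion} describes where the argument stops.}
\end{remark}

All three proofs use an odd increasing eigenfunction $f$ of the smaller model as a test function for the larger one. The identity $\lambda\n f\n^2-\cE(f)=0$ splits into contributions $\nu(z)$ from individual states. Multiplying the equilibrium weights by an even function $W$ cannot raise the gap if $\nu[W]\geq0$, so the task is to locate the positive and negative mass of $\nu$. Since $\nu$ is a divergence, the mass of a set is a sum over its boundary.

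For two blocks, we first show that a quadrant in which both magnetizations are positive has nonnegative mass, and at least as much mass as its reflection in an axis. This needs no knowledge of where $f$ changes sign. We then restrict the dynamics to strips of growing width. The quadrant inequality, applied to the eigenfunction of each strip, shows that the gap does not increase from one strip to the next. It follows that every central strip has nonpositive mass. These two facts give $\nu[W]\geq0$ for all the functions $W$ that we need. For Theorem \ref{thm:curie_weiss}, we show that the flow itself is an increasing function of the spins and apply the FKG inequality.

Section \ref{sec:preliminaries} constructs $\nu$ and proves the comparison principle. Section \ref{sec:proofs} contains the quadrant and strip inequalities, followed by the proofs of the theorems. Section \ref{sec:applications} gives consequences for specific graphs, and Section \ref{sec:discussion} lists some remaining questions.

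\section{Preliminaries} \label{sec:preliminaries}

\subsection{Networks and increasing eigenfunctions} \label{subsec:networks}

We need a class of chains that contains Glauber dynamics, its projection onto block magnetizations, and the restrictions of that projection to strips.

Let $\Omega=I_{n_1}\times\cdots\times I_{n_r}$ have at least two points. An {\em edge} in direction $s$ is a pair $e=\{e^-,e^+\}\subseteq\Omega$ with $e^+=e^-+2\ee_s$, where $\ee_s$ is the $s$th coordinate vector. A {\em network} consists of weights $w(z)>0$, $z\in\Omega$, and multiplicities $d(z,e)>0$, $z\in e$, with the following properties.
\begin{itemize}
\item[(N1)] $w(-z)=w(z)$ and $d(-z,-e)=d(z,e)$.
\item[(N2)] For an edge in direction $s$, the multiplicities $d(e^-,e)$ and $d(e^+,e)$ do not depend on the coordinates other than $s$, and $w(e^+)/w(e^-)$ is increasing in those coordinates.
\end{itemize}
Put
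\[\mu(z,e)=w(z)d(z,e),\qquad p_e=\frac{\mu(e^+,e)}{\mu(e^-,e)+\mu(e^+,e)},\qquad c_e=\mu(e^-,e)p_e.\]
The associated Markov chain jumps from $e^-$ to $e^+$ at rate $d(e^-,e)p_e$, and back at rate $d(e^+,e)(1-p_e)$. It is irreducible and reversible with respect to $w$. Denote its generator by $L$.

For a function $f$ on $\Omega$, its {\em value on the edge} $e$ is
\[f_e=(1-p_e)f(e^-)+p_ef(e^+).\]
This number minimizes $t\mapsto\sum_{z\in e}\mu(z,e)(f(z)-t)^2$. The Dirichlet form is therefore
\begin{equation} \label{eq:dirichlet}
\cE(f)=\sum_e c_e\big(f(e^+)-f(e^-)\big)^2
=\sum_e\min_t\sum_{z\in e}\mu(z,e)(f(z)-t)^2 .
\end{equation}
With $\n f\n^2=\sum_z w(z)f(z)^2$, the spectral gap $\lambda$ is the minimum of $\cE(f)/\n f\n^2$ over nonzero $f$ with $\sum_z w(z)f(z)=0$. By (N1), every odd function satisfies this constraint.

Glauber dynamics is the network with $\Omega=I_1^V$, $w=w_J$ and $d\equiv1$. For this network, increasing eigenfunctions were introduced into the problem by Nacu \cite{Nacu}. We include the short argument for general networks.

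\begin{lemma} \label{lemma:eigenfunction}
Every network has a nonzero odd increasing function $f$ with $-Lf=\lambda f$.
\end{lemma}

\begin{proof}
By (N2), the upward rate of each coordinate is increasing in the other coordinates, and the downward rate is decreasing. Couple two ordered copies so that they jump together at the largest possible rate in each coordinate where they agree, and independently in the others. The order is preserved, so $e^{tL}$ maps increasing functions to increasing functions.

The indicators of the sets $\{z:z\geq z_0\}$ span all functions. Hence one of them, say $g$, has a nonzero projection $h$ onto the eigenspace of $\lambda$. If $\bar g$ is the equilibrium mean of $g$, then $h=\lim_{t\to\infty}e^{\lambda t}(e^{tL}g-\bar g)$, so $h$ is increasing. By (N1), $f(z)=h(z)-h(-z)$ lies in the same eigenspace. It is odd and increasing. It is positive at the maximal point of $\Omega$, since $h$ is not constant.
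\end{proof}

We call any such $f$ a {\em monotone eigenfunction}. It satisfies $f(z)\geq0$ whenever $z\geq0$ coordinatewise, because then $f(z)\geq f(-z)=-f(z)$. It is strictly positive at the maximal point.

\subsection{A flux identity} \label{subsec:flux}

Fix a monotone eigenfunction $f$. Define the {\em flux} through an edge and the signed measure $\nu$ by
\[j_e=c_e\big(f(e^+)-f(e^-)\big)\geq0,\qquad
\nu(z)=\lambda w(z)f(z)^2-\sum_{e\ni z}\mu(z,e)(f(z)-f_e)^2.\]
By symmetry, $j_{-e}=j_e$, $f_{-e}=-f_e$ and $\nu(-z)=\nu(z)$. An edge {\em enters} a set $U$ if $e^+\in U$ and $e^-\notin U$. It {\em leaves} $U$ if $e^-\in U$ and $e^+\notin U$.

\begin{lemma} \label{lemma:flux}
For every $U\subseteq\Omega$,
\begin{align}
\lambda\sum_{z\in U}w(z)f(z)&=\sum_{e\ {\rm enters}\ U}j_e-\sum_{e\ {\rm leaves}\ U}j_e, \label{eq:flux1}\\
\nu(U)&=\sum_{e\ {\rm enters}\ U}j_ef_e-\sum_{e\ {\rm leaves}\ U}j_ef_e. \label{eq:flux2}
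\end{align}
In particular, $\nu(\Omega)=0$.
\end{lemma}

\begin{proof}
Both sides of each identity are additive in $U$, so let $U=\{z\}$. Then (\ref{eq:flux1}) is the equation $-Lf(z)=\lambda f(z)$ multiplied by $w(z)$. Next, $\mu(z,e)(f(z)-f_e)$ equals $j_e$ if $z=e^+$, and $-j_e$ if $z=e^-$. Thus (\ref{eq:flux1}) reads $\lambda w(z)f(z)=\sum_{e\ni z}\mu(z,e)(f(z)-f_e)$. Substituting this into the definition of $\nu$ gives
\[\nu(z)=\sum_{e\ni z}\mu(z,e)(f(z)-f_e)f_e,\]
which is (\ref{eq:flux2}).
\end{proof}

\subsection{Comparison under a change of weights} \label{subsec:comparison}

\begin{lemma} \label{lemma:comparison}
Let $f$ be a monotone eigenfunction of a network with gap $\lambda$, and let $W$ be positive and even. If the weights are changed to $Ww$ and the multiplicities are kept, the new gap $\lambda'$ satisfies
\begin{equation} \label{eq:comparison}
\lambda'\leq\lambda-\frac{\nu[W]}{\sum_zW(z)w(z)f(z)^2}.
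\end{equation}
If the network is Glauber dynamics for $J$ on $V$, and $J'$ is a ferromagnet on $V'\supseteq V$, then (\ref{eq:comparison}) also holds with $\lambda'=\lambda(J')$ and
\begin{equation} \label{eq:W}
W(\sigma)=\sum_{\sigma'\in\{-1,1\}^{V'}:\ \sigma'|_V=\sigma}
\exp\Big(\sum_{\{i,k\}}(J'_{ik}-J_{ik})\sigma'_i\sigma'_k\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $f$ is odd, it has mean zero under the new weights. In formula (\ref{eq:dirichlet}) for the new Dirichlet form $\cE'$, take $t$ to be the old edge value $f_e$. This gives
\[\cE'(f)\leq\sum_zW(z)\sum_{e\ni z}\mu(z,e)(f(z)-f_e)^2
=\lambda\sum_zW(z)w(z)f(z)^2-\nu[W].\]
For the second assertion, regard $f$ as a function on $\{-1,1\}^{V'}$. Edges that change a new spin contribute nothing to $\cE'(f)$. On every other edge, use the old edge value. Summing over the new spins gives the same bound.
\end{proof}

\subsection{Projection onto the magnetizations} \label{subsec:projection}

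Call a network on $I_{n_1}\times I_{n_2}$ {\em planar} if
\begin{equation} \label{eq:planar}
w(x,y)=A(x)B(y)e^{Kxy},
\end{equation}
where $A$ and $B$ are positive even functions and $K\geq0$. Edges in the two directions will be called horizontal and vertical.

For a two-block model, let $x$ and $y$ be the sums of the spins in $V_1$ and $V_2$. Up to a constant factor, the total weight of the configurations with given $(x,y)$ is (\ref{eq:planar}) with
\[K=J_{12},\qquad A(x)=\binom{n_1}{(n_1+x)/2}e^{J_1x^2/2},\qquad
B(y)=\binom{n_2}{(n_2+y)/2}e^{J_2y^2/2}.\]
At $(x,y)$, give the horizontal edge to the right multiplicity $(n_1-x)/2$, and the one to the left multiplicity $(n_1+x)/2$. Define the vertical multiplicities in the same way. The result is a planar network.

Here $\mu(z,e)$ is the weight of one configuration above $z$, times the number of hypercube edges above $e$. Hence a function of $(x,y)$ has the same edge values in the two networks. Up to the constant factor, it also has the same norm and Dirichlet form. In particular, the projected gap is at least $\lambda(J)$.

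Conversely, average a monotone eigenfunction of Glauber dynamics over permutations within the blocks. The value at the all-plus configuration is unchanged, so the average is a monotone eigenfunction that depends only on $(x,y)$. The two gaps are therefore equal. For this eigenfunction, the measure $\nu$ on the hypercube is invariant under permutations within the blocks, and it projects to the measure $\nu$ of the planar network. The same statements hold for the Curie--Weiss model, with a single magnetization.

\section{The monotonicity proofs} \label{sec:proofs}

In Sections \ref{subsec:quadrants}--\ref{subsec:tilts}, we work with a planar network with $n_1,n_2\geq1$ and a monotone eigenfunction $f$.

\subsection{Comparison of reflected quadrants} \label{subsec:quadrants}

\begin{lemma} \label{lemma:quadrants}
Let $a\in I_{n_1}$ and $b\in I_{n_2}$ be positive, and set
\[Q^+=\{x\geq a,\ y\geq b\},\qquad Q^-=\{x\geq a,\ y\leq-b\}.\]
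Then
\[\nu(Q^+)\geq\max\{\nu(Q^-),0\}.\]
The inequality is strict if $K>0$ and $(a,b)=(n_1,n_2)$.
\end{lemma}

\begin{proof}
Let $j(y)$ and $\phi(y)$ be the flux and the value of $f$ on the edge $\{(a-2,y),(a,y)\}$. Let $k(x)$ and $\psi(x)$ be those on the edge $\{(x,b-2),(x,b)\}$.

The function $\phi$ is nondecreasing. Indeed, both endpoint values are nondecreasing in $y$, and by (N2) so is the weight $p_e$ given to the larger one. Moreover, $\phi(y)\geq0$ for $y\geq0$. For $a\geq2$, this holds because both endpoints have nonnegative coordinates. For $a=1$, it holds because $\phi$ is odd. The same statements apply to $\psi$.

No edge leaves $Q^+$. The edges that leave $Q^-$ are $\{(x,-b),(x,2-b)\}$, $x\geq a$. By symmetry, such an edge has flux $k(-x)$ and value $-\psi(-x)$. Hence (\ref{eq:flux2}) gives
\begin{align*}
\nu(Q^+)&=\sum_{y\geq b}j(y)\phi(y)+\sum_{x\geq a}k(x)\psi(x),\\
\nu(Q^-)&=\sum_{y\leq-b}j(y)\phi(y)+\sum_{x\leq-a}k(x)\psi(x).
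\end{align*}
Write $j^\pm=\sum_{\pm y\geq b}j(y)$ and $k^\pm=\sum_{\pm x\geq a}k(x)$. Then
\begin{equation} \label{eq:corner_bounds}
\nu(Q^+)\geq j^+\phi(b)+k^+\psi(a)\geq0,\qquad
\nu(Q^-)\leq j^-\phi(-b)+k^-\psi(-a).
\end{equation}
For $x,y\geq0$, we have $w(x,-y)\leq w(x,y)$. We also have $|f(x,-y)|\leq f(x,y)$, since $f$ is increasing and $-f(x,-y)=f(-x,y)$. Thus (\ref{eq:flux1}) yields
\begin{equation} \label{eq:flux_balance}
|j^--k^-|=\lambda\Big|\sum_{z\in Q^-}w(z)f(z)\Big|
\leq\lambda\sum_{z\in Q^+}w(z)f(z)=j^++k^+.
\end{equation}
The value on an edge lies between the values at its endpoints, so
\begin{equation} \label{eq:opposite_signs}
\phi(-b)+\psi(-a)\leq f(a,-b)+f(-a,b)=0.
\end{equation}

If $\phi(-b)$ and $\psi(-a)$ are both nonpositive, then $\nu(Q^-)\leq0$ and the inequality follows. Otherwise, suppose that $\theta:=\phi(-b)>0$. The case $\psi(-a)>0$ is obtained by interchanging the two coordinates. We have $\phi(b)\geq\theta$. Since $b-2\geq-b$, we also have
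\[\psi(a)\geq f(a,b-2)\geq f(a,-b)\geq\theta.\]
By (\ref{eq:opposite_signs}), $\psi(-a)\leq-\theta$. Inserting these bounds into (\ref{eq:corner_bounds}) and using (\ref{eq:flux_balance}) gives
\begin{equation} \label{eq:chain}
\nu(Q^-)\leq\theta(j^--k^-)\leq\theta(j^++k^+)\leq\nu(Q^+).
\end{equation}

Finally, let $K>0$ and $(a,b)=(n_1,n_2)$. Then $f(a,b)>0$ and $w(a,-b)<w(a,b)$. Hence (\ref{eq:flux_balance}) is strict, and so is the middle inequality in (\ref{eq:chain}). It remains to show that $\nu(Q^+)>0$. As $j^++k^+>0$, it suffices that $\phi(b)$ and $\psi(a)$ are positive. If $a\geq2$, then $\phi(b)>0$ because $f(a-2,b)\geq0$. If $a=1$, then $\phi(b)>0$ because $|f(-1,b)|\leq f(1,b)$ and the edge has $p_e=e^{Kb}/(2\cosh Kb)>1/2$. The argument for $\psi(a)$ is the same.
\end{proof}

For real $s,t\geq0$, put
\[P(s,t)=\nu(x>s,\ y>t),\qquad M(s,t)=\nu(x>s,\ y<-t).\]
In this notation, the lemma says that $P\geq\max\{M,0\}$.

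\subsection{Restriction to strips} \label{subsec:strips}

For $\xi\in I_{n_1}$ with $\xi\geq0$, let $\Omega_\xi=I_\xi\times I_{n_2}$. Keep the weights on $\Omega_\xi$ and the multiplicities of the edges contained in it. This defines a planar network, with Dirichlet form $\cE_\xi$ and gap $\lambda_\xi$.

\begin{lemma} \label{lemma:strips}
The gap $\lambda_\xi$ is nonincreasing in $\xi$. Moreover, for every $s\geq0$,
\[\nu(|x|>s)\geq0\qquad\mbox{and}\qquad\nu(|y|>s)\geq0.\]
If $n_1\geq2$ and $f(e^+)>f(e^-)$ for all edges, then $\nu(|x|=n_1)>0$.
\end{lemma}

\begin{proof}
We use induction on $\xi$. Assume that $\lambda_\xi\leq\lambda_\eta$ for all narrower strips $\Omega_\eta$, which is vacuous for the narrowest one. Let $g$ be any monotone eigenfunction of $\Omega_\xi$, and let $\nu_\xi$ be its signed measure.

\smallskip

{\bf Central strips have nonpositive mass.} Let $\eta<\xi$. In the definition of $\nu_\xi(\Omega_\eta)$, discard the nonpositive terms that come from edges with exactly one endpoint in $\Omega_\eta$. The restriction of $g$ to $\Omega_\eta$ is odd, and hence has mean zero there. Therefore
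\begin{equation} \label{eq:central}
\nu_\xi(\Omega_\eta)\leq\lambda_\xi\sum_{\Omega_\eta}wg^2-\cE_\eta(g)
\leq(\lambda_\xi-\lambda_\eta)\sum_{\Omega_\eta}wg^2\leq0.
\end{equation}
The measure $\nu_\xi$ is even and has total mass zero. It follows that its last column satisfies
\begin{equation} \label{eq:last_column}
\sum_y\nu_\xi(\xi,y)\geq0.
\end{equation}
For $\xi\geq2$, take $\eta=\xi-2$ in (\ref{eq:central}). For $\xi\in\{0,1\}$, the sum is zero.

\smallskip

{\bf Tilting the last column.} For $t\geq0$, let
\[P_t=\sum_{y>t}\nu_\xi(\xi,y),\qquad M_t=\sum_{y<-t}\nu_\xi(\xi,y).\]
We claim that $P_t\geq\max\{M_t,0\}$. For $\xi\geq1$, this is Lemma \ref{lemma:quadrants} applied to $\Omega_\xi$ with $a=\xi$. For $\xi=0$, symmetry gives $P_t=M_t$. In that case no edge leaves $\{y>t\}$, and at most one edge $\{(0,b-2),(0,b)\}$ enters it, with $b\geq1$. The value of $g$ on this edge is nonnegative if $b\geq2$ and zero if $b=1$. So $P_t\geq0$ by (\ref{eq:flux2}), and the claim holds.

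Now use the identity
\[e^{2Ky}=1+2K\int_0^\infty\big(e^{2Kt}\one_{\{y>t\}}-e^{-2Kt}\one_{\{y<-t\}}\big)\,dt.\]
Together with the claim and (\ref{eq:last_column}), it gives
\begin{equation} \label{eq:tilted_column}
\sum_ye^{2Ky}\nu_\xi(\xi,y)=\sum_y\nu_\xi(\xi,y)
+2K\int_0^\infty\big(e^{2Kt}P_t-e^{-2Kt}M_t\big)\,dt\geq0.
\end{equation}

\smallskip

{\bf Adding two columns.} Suppose that $\xi<n_1$. Extend $g$ to an odd function on $\Omega_{\xi+2}$ by
\[g(\xi+2,y)=g(\xi,y),\qquad g(-\xi-2,y)=g(-\xi,y).\]
The new horizontal edges contribute nothing to $\cE_{\xi+2}(g)$. With $C=A(\xi+2)/A(\xi)$, the weights in the new right column are
\[w(\xi+2,y)=Ce^{2Ky}w(\xi,y).\]
Its vertical multiplicities are those of column $\xi$. For each of its vertical edges, take $t$ in (\ref{eq:dirichlet}) to be the value of $g$ on the parallel edge in column $\xi$. The contribution of the new right column to $\lambda_\xi\sum wg^2-\cE_{\xi+2}(g)$ is then at least
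\[C\sum_ye^{2Ky}\Big(\lambda_\xi w(\xi,y)g(\xi,y)^2
-\sum_{{\rm vertical}\ e\ni(\xi,y)}\mu((\xi,y),e)\big(g(\xi,y)-g_e\big)^2\Big).\]
The expression in large parentheses is at least $\nu_\xi(\xi,y)$. The contribution is therefore nonnegative by (\ref{eq:tilted_column}). The new left column contributes the same amount, and $\Omega_\xi$ contributes zero. Hence $\cE_{\xi+2}(g)\leq\lambda_\xi\sum_{\Omega_{\xi+2}}wg^2$, so $\lambda_{\xi+2}\leq\lambda_\xi$. This completes the induction.

\smallskip

{\bf Conclusion.} Apply (\ref{eq:central}) with $\xi=n_1$ and $g=f$. Since $\nu(\Omega)=0$, this gives $\nu(|x|>s)\geq0$ for all $s\geq0$. Interchanging the coordinates gives $\nu(|y|>s)\geq0$. If $f$ increases strictly along every edge and $\eta=n_1-2\geq0$, then the terms discarded in (\ref{eq:central}) are strictly negative. This proves the last assertion.
\end{proof}

\subsection{Admissible changes of weight} \label{subsec:tilts}

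Consider an even function $W$ on the real rectangle $[-n_1,n_1]\times[-n_2,n_2]$ of the form
\begin{equation} \label{eq:representation}
W(x,y)=W(x,0)+W(0,y)-W(0,0)+\int_0^x\!\!\int_0^y h(s,t)\,dt\,ds,
\end{equation}
where $h$ is bounded, measurable and even. We call $W$ {\em admissible} if
\begin{itemize}
\item $W(x,0)$ is nondecreasing in $|x|$ and $W(0,y)$ is nondecreasing in $|y|$,
\item $h(s,t)\geq h(s,-t)\geq0$ for almost all $(s,t)\in[0,n_1]\times[0,n_2]$.
\end{itemize}

\begin{proposition} \label{prop:admissible}
If $W$ is admissible, then $\nu[W]\geq0$. If in addition $K>0$ and $h>0$ on $(0,n_1)\times(0,n_2)$, then $\nu[W]>0$.
\end{proposition}

\begin{proof}
On $\Omega$, the function $W(x,0)$ is a constant plus a nonnegative combination of indicators $\one_{\{|x|>s\}}$, and similarly for $W(0,y)$. By Lemma \ref{lemma:strips} and $\nu(\Omega)=0$, the first three terms of (\ref{eq:representation}) make a nonnegative contribution to $\nu[W]$. Split the last term according to the signs of $x$ and $y$. Since $\nu$ and $h$ are even, its contribution is
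\[2\int_0^{n_1}\!\!\int_0^{n_2}\big(h(s,t)P(s,t)-h(s,-t)M(s,t)\big)\,dt\,ds.\]
The integrand is at least $h(s,t)\big(P(s,t)-\max\{M(s,t),0\}\big)$, which is nonnegative by Lemma \ref{lemma:quadrants}. Under the additional assumptions, the strict part of that lemma makes it positive on $(n_1-1,n_1)\times(n_2-1,n_2)$.
\end{proof}

\subsection{Proofs of the two-block theorems} \label{subsec:two_block_proofs}

Throughout this section, $f$ is a monotone eigenfunction of the two-block model that depends only on $(x,y)$, as in Section \ref{subsec:projection}. When computing $\nu[W]$, we may therefore replace $W$ by its average over permutations within the blocks.

\smallskip

{\bf Proof of Theorem \ref{thm:one_vertex}(a).}
Put $\delta_i=J'_{vi}-J_{vi}\geq0$ for $i\in V\setminus\{v\}$. The function (\ref{eq:W}) equals $T(\sigma)+T(-\sigma)$, where
\[T(\sigma)=\prod_{i\in V}e^{\delta_i\sigma_i}\ \ \mbox{ if }v\notin V,\qquad
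T(\sigma)=\one_{\{\sigma_v=1\}}\prod_{i\neq v}e^{\delta_i\sigma_i}\ \ \mbox{ if }v\in V.\]
We have $e^{\delta\sigma_i}=e^{-\delta}+2\sinh(\delta)\one_{\{\sigma_i=1\}}$. So in both cases, $T$ is a nonnegative combination of indicators of the events that all spins in a set $S$ equal $1$. The permutation average of such an indicator is $U_1(x)U_2(y)$, where
\[U_\ell(u)=\binom{(n_\ell+u)/2}{|S\cap V_\ell|}\Big/\binom{n_\ell}{|S\cap V_\ell|},\qquad u\in I_{n_\ell}.\]
Extend $U_\ell$ to $[-n_\ell,n_\ell]$ by linear interpolation. It is nonnegative, nondecreasing and convex.

We check that $U_1(x)U_2(y)+U_1(-x)U_2(-y)$ is admissible. Its restrictions to the axes are even and convex, and hence nondecreasing in the absolute value. Its mixed derivative is
\[h(s,t)=U_1'(s)U_2'(t)+U_1'(-s)U_2'(-t)\geq0.\]
For almost all $s,t\geq0$,
\[h(s,t)-h(s,-t)=\big(U_1'(s)-U_1'(-s)\big)\big(U_2'(t)-U_2'(-t)\big)\geq0.\]
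Proposition \ref{prop:admissible} now gives $\nu[W]\geq0$, and Lemma \ref{lemma:comparison} gives $\lambda(J')\leq\lambda(J)$.
\hfill $\Box$

\smallskip

{\bf Proof of Theorem \ref{thm:two_block}.}
Monotonicity in $n_1$ and $n_2$ follows from Theorem \ref{thm:one_vertex}(a) by adding one vertex at a time.

Raising $J_1$ by $\delta>0$ multiplies the projected weights by $W=e^{\delta x^2/2}$, which is admissible with $h=0$. By Proposition \ref{prop:admissible} and Lemma \ref{lemma:comparison}, the gap does not increase. The same applies to $J_2$.

Raising $J_{12}$ by $\delta$ multiplies the weights by $W=e^{\delta xy}$. This function equals $1$ on both axes, and
\[h(s,t)=\delta(1+\delta st)e^{\delta st}.\]
If $0<\delta\leq1/(n_1n_2)$, then $h(s,t)\geq h(s,-t)\geq0$ on $[0,n_1]\times[0,n_2]$, so $W$ is admissible. Hence the gap does not increase, and it strictly decreases if $J_{12}>0$ before the step. Any increase of $J_{12}$ can be divided into two or more such steps, of which the last starts from a positive value. This proves strict monotonicity.
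\hfill $\Box$

\smallskip

{\bf Proof of Theorem \ref{thm:one_vertex}(b).}
We first show that $\lambda=\lambda(J)$ is a simple eigenvalue of $-L$ on the hypercube. Run the standard monotone coupling from the two endpoints of an edge. An update can give the chosen spin either common value in the two copies, with positive probability. It can also create a disagreement at any vertex that is positively coupled to a current disagreement. Since $J_{12}>0$, the positive couplings connect $V$. The two copies are therefore, with positive probability, at the endpoints of any prescribed edge at time $1$.

Let $g$ be a nonzero increasing eigenfunction for $\lambda$. It increases strictly along some edge, and $g=e^{\lambda}e^{L}g$. By the coupling, it increases strictly along every edge. In particular, this holds for $f$. Now let $g$ be any nonzero eigenfunction for $\lambda$. As $g$ is not constant, there is a real $t$ such that $f-tg$ is increasing and is constant on some edge. Then $f-tg=0$, which proves simplicity.

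It follows that the gap is a smooth function of the couplings near $J$. Apply Lemma \ref{lemma:comparison} with $W=e^{\delta\sigma_i\sigma_k}$ and let $\delta\downarrow0$. Since $\nu(\Omega)=0$,
\[\frac{\partial\lambda}{\partial J_{ik}}(J)\leq-\frac{\nu[\sigma_i\sigma_k]}{\n f\n^2}.\]
If $i$ and $k$ lie in different blocks, the permutation average of $\sigma_i\sigma_k$ is $xy/(n_1n_2)$. Proposition \ref{prop:admissible}, with $h\equiv1$, gives $\nu[xy]>0$. If both lie in $V_1$, the average is $(x^2-n_1)/(n_1(n_1-1))$. On $I_{n_1}$, the function $x^2$ is a constant plus a nonnegative combination of indicators $\one_{\{|x|>s\}}$, in which $\one_{\{|x|=n_1\}}$ has a positive coefficient. Thus $\nu[x^2]>0$ by Lemma \ref{lemma:strips}. The case of $V_2$ is symmetric.

All partial derivatives of the gap are therefore negative at $J$. By continuity, they remain negative in a neighborhood.
\hfill $\Box$

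\subsection{Comparison with an arbitrary ferromagnet} \label{subsec:curie_weiss}

Consider the Curie--Weiss model with coupling $K$ on a set $V$ of $n$ vertices. Up to a constant factor, a single configuration with magnetization $x$ has weight $q(x)=e^{Kx^2/2}$. We say that a hypercube edge has {\em level} $u\in I_{n-1}$ if its endpoints have magnetizations $u-1$ and $u+1$. Its conductance $c_e$ is then
\[c(u)=\frac{q(u-1)q(u+1)}{q(u-1)+q(u+1)}.\]
For a function of the magnetization, both $j_e$ and $f_e$ depend only on the level of $e$.

\begin{lemma} \label{lemma:increasing_flow}
The Curie--Weiss model has a monotone eigenfunction $f$, depending only on the magnetization, for which $j_ef_e$ is an odd nondecreasing function $G(u)$ of the level of the hypercube edge $e$.
\end{lemma}

\begin{proof}
Let $\cC$ be the closed cone of odd functions $f$ on $I_n$ such that $q(x)f(x)/x$ is nonnegative and nondecreasing for $x>0$. The operator $-L$ is invertible on odd functions. We show that its inverse preserves $\cC$.

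Let $f\in\cC$ and $g=(-L)^{-1}f$, and put $j(u)=c(u)(g(u+1)-g(u-1))$. The equation $-Lg=f$ reads
\[q(x)f(x)=\frac{n+x}{2}\,j(x-1)-\frac{n-x}{2}\,j(x+1),\]
where a term with zero coefficient is omitted. Let $b(x)$ be the number of configurations with magnetization $x$, and let $N(u)$ be the number of edges at level $u$. Then $b(x)(n+x)/2=N(x-1)$ and $b(x)(n-x)/2=N(x+1)$. Telescoping gives
\[\sum_{x>u}b(x)q(x)f(x)=N(u)j(u),\qquad \sum_{x>u}b(x)x=N(u).\]
For $u\geq0$, this exhibits $j(u)$ as the average of $q(x)f(x)/x$ over $x>u$, with the positive weights $b(x)x$. Hence
\begin{equation} \label{eq:j_monotone}
j(u)\mbox{ is nonnegative and nondecreasing for }u\geq0.
\end{equation}

Put $H=qg$. Since $q(u+1)/q(u-1)=e^{2Ku}$, the definition of $j$ can be written as
\[H(u+1)-H(u-1)=(e^{2Ku}-1)H(u-1)+(e^{2Ku}+1)j(u).\]
If $n$ is even, the recursion starts from $H(0)=0$. If $n$ is odd, the case $u=0$ gives $H(1)=-H(-1)=j(0)\geq0$. In both cases, (\ref{eq:j_monotone}) and induction show that the increments $H(u+1)-H(u-1)$ are nonnegative and nondecreasing for $u\geq0$. The linear interpolation of $H$ is thus nonnegative and convex on $[0,n]$, and it vanishes at $0$. So $H(x)/x$ is nonnegative and nondecreasing for $x>0$, which means that $g\in\cC$.

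The function $f_0(x)=x/q(x)$ belongs to $\cC$. It has a positive inner product with any monotone eigenfunction of the magnetization. Consequently, $\lambda^m(-L)^{-m}f_0$ converges as $m\to\infty$ to a nonzero eigenfunction $f\in\cC$ with eigenvalue $\lambda$. For this $f$ we have $g=f/\lambda$, so the flux of $f$ at level $u$ is $\lambda j(u)$. This flux is even in $u$ and satisfies (\ref{eq:j_monotone}). In particular it is nonnegative, so $f$ is increasing.

The edge value of $f$ at level $u$ is odd in $u$ and lies between $f(u-1)$ and $f(u+1)$. It is therefore nondecreasing in $u$, and nonnegative for $u\geq0$. Its product $G$ with the flux is odd, and is nonnegative and nondecreasing for $u\geq0$. Hence $G$ is nondecreasing on all of $I_{n-1}$.
\end{proof}

We will use the FKG inequality \cite{FKG}: under the Gibbs measure of a ferromagnet, any two increasing functions have nonnegative covariance. In particular, the product of two odd increasing functions has nonnegative expectation.

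\smallskip

{\bf Proof of Theorem \ref{thm:curie_weiss}.}
Take $f$ from Lemma \ref{lemma:increasing_flow}, put $\delta=J'-J\geq0$, and define $W$ by (\ref{eq:W}). Applying (\ref{eq:flux2}) to single points and summing against $W$ gives
\[\nu[W]=\sum_ej_ef_e\big(W(e^+)-W(e^-)\big).\]
Fix $i\in V$. The edges that change the spin at $i$ contribute
\[2\sum_{\sigma\in\{-1,1\}^{V'\setminus\{i\}}}
G\Big(\sum_{k\in V\setminus\{i\}}\sigma_k\Big)
\sinh\Big(\sum_{k\in V'\setminus\{i\}}\delta_{ik}\sigma_k\Big)
\exp\Big(\sum_{\{k,\ell\}\subseteq V'\setminus\{i\}}\delta_{k\ell}\sigma_k\sigma_\ell\Big).\]
The last factor is the weight of a ferromagnet on $V'\setminus\{i\}$, and the first two factors are odd and increasing. The sum is nonnegative by the FKG inequality. Hence $\nu[W]\geq0$, and Lemma \ref{lemma:comparison} gives $\lambda(J')\leq\lambda(J)$.
\hfill $\Box$

\section{Applications} \label{sec:applications}

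For a finite simple graph $\Gamma$, write $\trel(\Gamma,\beta)$ for the relaxation time when every edge has coupling $\beta$ and all other couplings vanish.

\subsection{Complete bipartite and complete split graphs}

A complete split graph consists of a nonempty clique, a nonempty independent set, and all edges between the two.

\begin{corollary} \label{cor:bipartite}
Let $\Gamma$ be a complete bipartite graph or a complete split graph. Then $\trel(\Gamma,\beta)$ is strictly increasing in $\beta\geq0$. For each $\beta$, the relaxation time does not decrease if one adds to $\Gamma$ an edge, or a new vertex with an arbitrary set of neighbors.
\end{corollary}

\begin{proof}
These are the two-block models with $(J_1,J_2,J_{12})$ equal to $(0,0,\beta)$ and $(\beta,0,\beta)$, respectively. Apply Theorems \ref{thm:two_block} and \ref{thm:one_vertex}(a).
\end{proof}

This answers Problem 2 of \cite{BKMP} for these graphs. Theorem \ref{thm:two_block} also covers the Ising blockmodel of Berthet, Rigollet and Srivastava \cite{BRS} throughout its ferromagnetic range.

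\subsection{Ferromagnets containing a mean-field subsystem}

By Theorem \ref{thm:curie_weiss}, every graph $\Gamma$ that contains a clique $K_n$ satisfies
\[\trel(\Gamma,\beta)\geq\trel(K_n,\beta)\qquad\mbox{for all }\beta\geq0.\]
More generally, any lower bound on the Curie--Weiss relaxation time, such as those of Ding, Lubetzky and Peres \cite{DLP}, passes without loss to every larger ferromagnet. We record the low-temperature case. For $\beta>1$, let
\[\Delta(\beta)=\max_{0\leq s\leq1}\Big(\frac{\beta s^2}{2}-\frac{1+s}{2}\log(1+s)-\frac{1-s}{2}\log(1-s)\Big)>0.\]

\begin{corollary}
Fix $\beta>1$. Suppose that a ferromagnet $J'$ has a set of $n$ vertices on which all couplings are at least $\beta/n$. Then
\[\trel(J')\geq\exp\big(n(\Delta(\beta)-o(1))\big)\]
as $n\to\infty$, uniformly in the number of other vertices and in all the remaining data. The constant $\Delta(\beta)$ is the free-energy barrier of the Curie--Weiss model.
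\end{corollary}

\begin{proof}
By Theorem \ref{thm:curie_weiss}, it suffices to treat the Curie--Weiss model with $K=\beta/n$. Let $\pi$ be its Gibbs measure and use the test function ${\rm sign}(x)$. Its variance is $1-\pi(x=0)$. A single update can change it only if $|x|\leq2$, so its normalized Dirichlet form is at most $4n\,\pi(|x|\leq2)$. Stirling's formula gives $\pi(|x|\leq2)=\exp(-n(\Delta(\beta)+o(1)))$.
\end{proof}

\section{Discussion and open problems} \label{sec:discussion}

The main remaining problem is the conjecture itself. Lemmas \ref{lemma:flux} and \ref{lemma:comparison} hold on every graph, and they point to the inequality $\nu[\sigma_i\sigma_k]\geq0$ for a monotone eigenfunction. Our proof of this inequality uses the dimension in Lemma \ref{lemma:quadrants}, where a single number $\theta$ bounds the edge values on both sides of a quadrant. With a third magnetization, the corresponding threshold depends on that coordinate, and flux passes between its different values. Models with three blocks, such as complete tripartite graphs, are therefore the natural next case.

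A second question is whether Theorem \ref{thm:curie_weiss} remains true when the smaller model has two blocks. Theorem \ref{thm:one_vertex}(a) allows changes at one vertex, but it cannot be iterated once the block symmetry is lost. A positive answer would show that every graph is at least as slow as each of its complete bipartite subgraphs.

Finally, our arguments rely on an odd extremal function, whose mean stays zero when the couplings change. The extremal functions for the logarithmic Sobolev inequality have no such symmetry. It would be interesting to know whether the logarithmic Sobolev constant is monotone for the models considered here.

\begin{thebibliography}{9}

\bibitem{BKMP} N. Berger, C. Kenyon, E. Mossel and Y. Peres, Glauber dynamics on trees and hyperbolic graphs, {\em Probab. Theory Related Fields} {\bf 131} (2005), 311--340.

\bibitem{BRS} Q. Berthet, P. Rigollet and P. Srivastava, Exact recovery in the Ising blockmodel, {\em Ann. Statist.} {\bf 47} (2019), 1805--1834.

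\bibitem{DLP} J. Ding, E. Lubetzky and Y. Peres, The mixing time evolution of Glauber dynamics for the mean-field Ising model, {\em Comm. Math. Phys.} {\bf 289} (2009), 725--764.

\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation inequalities on some partially ordered sets, {\em Comm. Math. Phys.} {\bf 22} (1971), 89--103.

\bibitem{Kargin} V. Kargin, Relaxation time is monotone in temperature in the mean-field Ising model, {\em Statist. Probab. Lett.} {\bf 81} (2011), 1094--1097.

\bibitem{LP} D. A. Levin and Y. Peres, {\em Markov Chains and Mixing Times}, second edition, with contributions by E. L. Wilmer, American Mathematical Society, 2017.

\bibitem{Nacu} \c{S}. Nacu, Glauber dynamics on the cycle is monotone, {\em Probab. Theory Related Fields} {\bf 127} (2003), 177--185.

\end{thebibliography}

\end{document}
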